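# Facility Location Mechanism Design: Below $\sqrt2$ in Every Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

Strategic agents report points in $\mathbb R^d$, and a mechanism must place one facility so that the sum of their distances to it is small. For $d\ge2$, no deterministic strategyproof mechanism has approximation ratio below $\sqrt2$. Barak showed that the randomly rotated coordinate-wise median (RR-CWM) does better in the plane. In high dimension its ratio is only known to lie between $\sqrt2-o(1)$ and $1.547$, and he conjectured that $\sqrt2$ is the truth.

We prove the following.

1. **A ratio of $7/5$ in every dimension.** A simple anonymous mechanism, strategyproof in expectation, has approximation ratio exactly $7/5$ in $\mathbb R^d$ for every $d$. This improves on both the known bound $1.547$ and the conjectured bound $\sqrt2$.
2. **Separations.** The mechanism beats every deterministic strategyproof mechanism in every dimension $d\ge 2$. For large $d$ it also beats RR-CWM and every mechanism that outputs a reported location.

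The main tool is a Gaussian small-ball inequality for pairs of agents, which links the cost of RR-CWM to that of a random dictator.

## 1 Intro

Facility location is the standard test case for approximate mechanism design without money [PT13]. On the line, the median is strategyproof and optimal. In $\mathbb R^d$, the coordinate-wise median (CWM) remains strategyproof but is no longer optimal. Its ratio is $\sqrt2$ in the plane [Mei19, GH23] and tends to $\sqrt{6\sqrt3-8}\approx1.547$ as $d$ grows [GJ25]. Jia [Jia26] showed that for large populations no deterministic mechanism does better, in any dimension.

Randomized mechanisms are less well understood. Barak [Bar26] proved that applying CWM in a uniformly random coordinate system gives ratio $4/\pi$ in the plane. He also identified two obstacles in high dimension. This mechanism has ratio at least $\sqrt2-o(1)$, and so does every generalized random dictator (GRD), meaning every mechanism that outputs one of the reports. His dimension-free upper bound is the deterministic one, $1.547$.

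The same constant therefore limits all three families of mechanisms.

**Question 1.** *Does some strategyproof mechanism have a ratio bounded away from $\sqrt2$, from below, in all dimensions?*

We show that one does.

### 1.1 Our contribution

#### 1.1.1 Our results

Our mechanism, MIX, runs RR-CWM with probability $3/5$. It returns a uniformly random report with probability $1/5$, and the centroid of the reports with probability $1/5$.

1. **The exact ratio.** MIX is strategyproof in expectation (Theorem 1). Its ratio is exactly $7/5$ in every dimension (Theorem 2).
2. **Separations.** Randomization strictly helps in every dimension $d\geq 2$, and RR-CWM is suboptimal for all large $d$ (Corollary 3).

Unlike RR-CWM, MIX is not universally strategyproof. In the plane, its ratio does not improve on $4/\pi$.

#### 1.1.2 Our techniques

**Passing to Gaussian space.** We bound the cost of RR-CWM by $L^2$ distances between the Gaussian projections of the agents and their pointwise median. We then split each agent's cost according to whether she lies beyond the median. This split follows the coordinate-wise analysis of Gravin and Jia [GJ25], and by itself it cannot beat $1.547$.

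**A trade-off for pairs.** The new ingredient is that two Gaussian projections are rarely close unless the two agents are close. Consider two agents who often lie beyond the median together. Either they overshoot it, which improves our bound on RR-CWM, or they are near each other, which lowers the cost of the random dictator. Lemma 5 quantifies this trade-off. Averaging it over pairs reduces the theorem to an inequality about a single agent.

### 1.2 Further Related Work

**Random rotations.** Rotating the axes at random was suggested by Meir [Mei19] and by Goel and Hann-Caruthers [GH23]. Chan, Lin and Wang [CLW26] obtained the planar ratio $4/\pi$ independently of [Bar26].

**Centroid and dictator.** The equal mixture of the centroid and a random dictator is due to Feldman and Wilf [FW13] on the line, and to Tang, Yu and Zhao [TYZ20] in normed spaces. The incentive argument we use for this part is theirs. On its own, this mixture has ratio $2-2/n$ for the sum of distances [CLW26].

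**Maximum cost.** For the maximum distance, randomized mechanisms asymptotically cannot beat the deterministic ratio $2$ in high dimension [NPS26]. Our result shows that the sum of distances behaves differently.

## 2 Conclusion and Future Directions

The constant $\sqrt2$ is not a barrier for randomized facility location in any dimension. The optimal randomized ratio remains unknown. We also leave open whether a universally strategyproof mechanism can stay below $\sqrt2$. Finally, although MIX beats the bound that Barak conjectured for RR-CWM, we do not settle that conjecture.

### 2.1 Roadmap

Section 3 gives definitions. Section 4 presents MIX and derives its guarantees from a few lemmas. Section 5 proves the pair inequality. The appendices contain two elementary calculations.

## 3 Preliminaries

A profile is $P=(x_1,\dots,x_n)\in(\mathbb R^d)^n$. Its centroid is $\bar x$, and $|\cdot|$ is the Euclidean norm. We write $\operatorname{avg}_i$ for the average over agents and $\operatorname{avg}_{i,j}$ for the average over all $n^2$ ordered pairs.

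**Definition 1 (Social cost and ratio).** Let $\mathrm{SC}(P,y)=\sum_i|x_i-y|$ and $\mathrm{OPT}(P)=\min_y\mathrm{SC}(P,y)$. The ratio $\alpha_d(M)$ of a mechanism $M$ is the supremum of $\mathbb E[\mathrm{SC}(P,M(P))]/\mathrm{OPT}(P)$ over all $n$ and all profiles in $\mathbb R^d$, with $0/0=1$.

**Definition 2 (Strategyproofness).** $M$ is *strategyproof in expectation* if
$$\mathbb E|x_i-M(P)|\le\mathbb E|x_i-M(P_{-i},x_i')|$$
for all $P$, $i$ and $x_i'$. It is *universally strategyproof* if this holds for every fixed outcome of its coins.

The median of $n$ numbers is the $\lceil n/2\rceil$-th smallest. CWM takes the median in each coordinate. RR-CWM samples a Haar-uniform $R\in SO(d)$ and returns $R^{-1}\mathrm{CWM}(RP)$.

The following known results are used only in Corollary 3.

**Fact 1** [Jia26]. For fixed $d$, the best ratio of a deterministic strategyproof mechanism for $n$ agents converges to $\alpha_d(\mathrm{CWM})$ as $n\to\infty$. For $d\ge2$, the planar instances of [GH23] give $\alpha_d(\mathrm{CWM})\ge\sqrt2$.

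**Fact 2** [Bar26]. As $d\to\infty$, RR-CWM and all GRD mechanisms have ratio at least $\sqrt2-o(1)$.

## 4 Breaking The $\sqrt2$ Barrier Via Mixing

> **Algorithm 1: $\mathrm{MIX}(P)$**
>
> 1. With probability $3/5$, return $\text{RR-CWM}(P)$.
> 2. With probability $1/5$, return $x_i$ for a uniformly random $i$.
> 3. With probability $1/5$, return $\bar x$.

**Intuition.** The known bad instances for RR-CWM consist essentially of two equal clusters. There, both the dictator and the centroid are nearly optimal. Those two rules are at their worst on a single cluster with an outlier, where RR-CWM is optimal.

The rotation is still essential. In $\mathbb R^9$, put seven agents at the origin and one at each point $4e_k-(1,\dots,1)$. The origin has cost $9\sqrt{17}\approx37.1$. CWM returns $-(1,\dots,1)$ at cost $57$, while the dictator and the centroid cost about $57.9$ and $41.1$. Without rotation, the mixture thus has ratio above $1.45$. In this instance, agents far from one another agree exactly with the median in most coordinates. A random rotation prevents that.

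**The guarantees of MIX.**

**Theorem 1.** *MIX is strategyproof in expectation.*

*Proof.* For every fixed rotation, a truthful report minimizes the agent's distance to the median in each coordinate. So she cannot gain in branch 1. If she moves her report by distance $\Delta$, the centroid moves by $\Delta/n$, and branch 3 lowers her expected cost by at most $\Delta/(5n)$. Branch 2 raises it by exactly $\Delta/(5n)$. ∎

**Theorem 2.** *For every $d\ge1$, $\alpha_d(\mathrm{MIX})=7/5$.*

Since $7/5<\sqrt2$, Facts 1 and 2 give the following.

**Corollary 3.** *For every $d\ge2$, MIX has a strictly smaller ratio than every deterministic strategyproof mechanism. For all sufficiently large $d$, it also has a strictly smaller ratio than RR-CWM and every GRD mechanism.*

### 4.1 $\mathbb R^d$ approximation ratio analysis

For the lower bound, place $n-1\ge2$ agents at one point and one agent at distance $1$ from it. The optimum and RR-CWM both cost $1$. The other two branches each cost $2-2/n$, so the ratio tends to $7/5$.

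For the upper bound, translate the profile so that the origin is optimal, and put $r_i=|x_i|$. By the triangle inequality, branches 2 and 3 each cost at most $2\,\mathrm{OPT}$. This settles $d=1$, where the median is optimal. Assume from now on that $d\ge2$.

Let $g\sim N(0,I_d)$, and let $\|\cdot\|$ be the $L^2$ norm of functions of $g$. Let $\mu(g)$ be the median of the numbers $\langle g,x_i\rangle$. Put $s(g)=1$ if $\mu(g)\ge0$, and $s(g)=-1$ otherwise. Define
$$F(g)=|\mu(g)|,\qquad X_i(g)=s(g)\langle g,x_i\rangle .$$
Note that $\|X_i\|=r_i$.

**Lemma 4.** $\mathbb E|x_i-\text{RR-CWM}(P)|\le\|X_i-F\|$.

*Proof.* If $R_1,\dots,R_d$ are the rows of $R$, the squared distance is $\sum_k(\langle R_k,x_i\rangle-\mu(R_k))^2$. Each row is uniform on the unit sphere, $\mu$ is positively homogeneous, and $\mathbb E|g|^2=d$. Hence the expected squared distance is $\mathbb E(\langle g,x_i\rangle-\mu(g))^2=\|X_i-F\|^2$. Jensen's inequality finishes the proof. ∎

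It therefore suffices to show
$$3\operatorname{avg}_i\|X_i-F\|+\operatorname{avg}_{i,j}|x_i-x_j|+\operatorname{avg}_i|x_i-\bar x|\le7\operatorname{avg}_i r_i.\tag{1}$$
If $\|F\|=0$, this follows from the triangle inequality. Otherwise, rescale so that $\|F\|=1$.

Duplicate every agent, keeping $F$ unchanged. This preserves (1) and makes $n$ even. For each $g$, at least half of the agents satisfy $X_i\ge F$. Select exactly $n/2$ such agents, say those of smallest index, and let $A_i$ be the event that $i$ is selected. Define
$$p_i=\mathbb E[F^2\mathbf 1_{A_i}],\qquad \beta_i=\mathbb E[F(X_i-F)\mathbf 1_{A_i}],\qquad N_i=\|X_i-F\mathbf 1_{A_i}\|.$$
The quantity $\beta_i$ measures how far agent $i$ overshoots the median. By the selection rule, expansion of the square, and Cauchy–Schwarz,
$$\operatorname{avg}_ip_i=\tfrac12,\qquad N_i^2=r_i^2-p_i-2\beta_i,\qquad 0\le\beta_i\le r_i\sqrt{p_i}.\tag{2}$$
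In particular $p_i\le r_i^2$. The triangle inequality bounds the first term of (1):
$$\|X_i-F\|\le N_i+\sqrt{1-p_i}.\tag{3}$$

For the second term, define
$$a_{ij}=\|F\mathbf 1_{A_i\cap A_j}\|,\qquad \beta_{ij}=\mathbb E[F(X_i-F)\mathbf 1_{A_i\cap A_j}],$$
$$\Phi(r,a)=\min\Big\{\frac{10a^2}{3r}-\frac{47a^3}{20r^2},\ \ 2r-\frac65a\Big\}.$$
If $r_i=0$, then $p_i$, $\beta_i$, $a_{ij}$ and $\beta_{ij}$ all vanish. We then read $\Phi(0,0)$ and all quotients by $r_i$ as zero.

**Lemma 5 (Pair inequality).** *For all $i,j$,*
$$r_i+r_j-|x_i-x_j|+\frac{4\beta_{ij}}{r_i}+\frac{4\beta_{ji}}{r_j}\ \ge\ \Phi(r_i,a_{ij})+\Phi(r_j,a_{ij}).$$

We prove this in Section 5. Because exactly half of the agents are selected,
$$\operatorname{avg}_ja_{ij}^2=p_i/2,\qquad \operatorname{avg}_j\beta_{ij}=\beta_i/2.$$
Moreover, $\Phi(r,a)/a^2$ decreases in $a$ on $(0,r]$, and $a_{ij}\le\sqrt{p_i}\le r_i$. Thus $\operatorname{avg}_j\Phi(r_i,a_{ij})\ge\frac12\Phi(r_i,\sqrt{p_i})$. Averaging Lemma 5 over pairs gives
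$$\operatorname{avg}_{i,j}|x_i-x_j|\le\operatorname{avg}_i\Big[2r_i+\frac{4\beta_i}{r_i}-\Phi(r_i,\sqrt{p_i})\Big].\tag{4}$$

The next lemma handles the third term.

**Lemma 6.** *There are $u\in[0,1]$ and numbers $f_i\in[1-u,1+u]$ such that*
$$\operatorname{avg}_if_i^2=1-u^2\qquad\text{and}\qquad \operatorname{avg}_i|x_i-\bar x|\le\operatorname{avg}_ir_if_i.$$

*Proof.* Choose unit vectors $v_i$ with $\langle x_i-\bar x,v_i\rangle=|x_i-\bar x|$, and let $\bar v$ be their average. Then $\operatorname{avg}_i|x_i-\bar x|=\operatorname{avg}_i\langle x_i,v_i-\bar v\rangle$. Take $u=|\bar v|$ and $f_i=|v_i-\bar v|$. ∎

All three terms of (1) are now bounded by averages over single agents. The following elementary inequality, proved in Appendix B, combines them.

**Lemma 7.** *Let $r,N\ge0$, $p\in[0,1]$ and $\beta\in[0,r\sqrt p]$ satisfy $N^2=r^2-p-2\beta$. Let $u\in[0,1]$ and $f\in[1-u,1+u]$. Put $\tau=5/3$ if $u\le2/3$, and $\tau=9/4$ otherwise. Then*
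$$3\big(N+\sqrt{1-p}\big)+\Big(2r+\frac{4\beta}r-\Phi(r,\sqrt p)\Big)+rf\ \le\ 7r+3(1-2p)+\frac\tau2\Big(f^2-(1-u)^2-4pu(1-u)\Big).$$

*Proof of Theorem 2.* Apply Lemma 7 to every agent, with $u$ and $f_i$ from Lemma 6, and average. By (3), (4) and Lemma 6, the averaged left side is at least the left side of (1).

On the right, $1-2p_i$ averages to $0$. The number $\tau$ is the same for all agents, and the last bracket averages to
$$1-u^2-(1-u)^2-2u(1-u)=0.$$
This proves (1). ∎

## 5 The Pair Inequality

Fix two agents. Write $x,y$ for their locations, $r_x,r_y$ for their norms, and $X,Y$ for the corresponding functions. Put $a=a_{ij}$, $\beta_x=\beta_{ij}$ and $\beta_y=\beta_{ji}$.

**Lemma 8 (Small-ball bound).** *Let $z=\theta x+(1-\theta)y\ne0$ with $\theta\in[0,1]$. Suppose $x-y$ has distance $\sigma>0$ from the line spanned by $z$. Then for all $K\ge0$ and $w_x,w_y>0$,*
$$w_x\beta_x+w_y\beta_y\ \ge\ Ka^2-\frac{K^2|z|^3}{\pi\sigma}\left(\frac1{w_x+\frac43K\theta}+\frac1{w_y+\frac43K(1-\theta)}\right).$$

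*Proof.* The quantity $Ka^2-w_x\beta_x-w_y\beta_y$ is the integral over $A_i\cap A_j$ of
$$KF^2-w_xF(X-F)-w_yF(Y-F).$$
On this event $0\le F\le\min(X,Y)$. The integrand is convex in $F$ and vanishes at $F=0$. So it is at most the positive part of its value at $F=\min(X,Y)$.

Let $Z=\langle g,z\rangle$ and $T=\langle g,x-y\rangle/Z$. When $X,Y>0$, we have $Y=|Z|(1-\theta T)$ and $X-Y=|Z|T$. For $T\geq 0$, the integrand is therefore at most $Z^2\psi(T)$, where
$$\psi(t)=(1-\theta t)\big(K-(K\theta+w_x)t\big)_+\ge0 .$$
A direct calculation gives
$$\int_0^\infty\psi(t)\,dt=\frac{K^2(3w_x+2K\theta)}{6(w_x+K\theta)^2}\le\frac{K^2}{2(w_x+\frac43K\theta)}.$$

Given $Z$, the variable $\langle g,x-y\rangle$ is Gaussian with standard deviation $\sigma$. So $T$ has conditional density at most $|Z|/(\sigma\sqrt{2\pi})$. Since $\mathbb E|Z|^3=2\sqrt{2/\pi}\,|z|^3$,
$$\mathbb E\big[Z^2\psi(T)\mathbf 1_{T\geq0}\big]\le\frac{2|z|^3}{\pi\sigma}\int_0^\infty\psi(t)\,dt.$$
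This yields the first term in the parentheses. The region $T<0$ yields the second, by exchanging $x$ and $y$. ∎

We also need two one-variable inequalities, proved in Appendix A. For $S\in(0,1)$, put $c=\sqrt{1-S^2}$ and
$$B(\lambda)=\frac{9}{16\pi}\cdot\frac{c^3\lambda^2}{S}\cdot\frac{2+\lambda}{1+\lambda},\qquad C(\lambda)=\Big(1-\frac{9\lambda}{20}\Big)^3 .$$

**Claim 9.**

(a) *For every $S\in(0,1)$ there is $\lambda\in[0,20/9]$ such that*
$$1-S-\max\{B(\lambda),\tfrac23S(1-S)\}\ge C(\lambda).$$

(b) *If $S\le 4/5$, then*
$$1-S-\tfrac23S^3(1-S)-Sc^7\ge C(5S/3).$$

*Proof of Lemma 5.* If $a=0$, the lemma follows from the triangle inequality. So assume $a>0$ and $r_x\ge r_y$. Then $X$ and $Y$ are both positive on an event of positive probability, so the segment $[x,y]$ avoids the origin. Put $V=|x-y|$, and denote the left side of the lemma by
$$W=r_x+r_y-V+\frac{4\beta_x}{r_x}+\frac{4\beta_y}{r_y}.$$

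Let $m$ be the harmonic mean of $r_x$ and $r_y$. For $\lambda\in[0,20/9]$ and $K=3\lambda/m$,
$$\Phi(r_x,a)+\Phi(r_y,a)\le2\Big(\frac{10a^2}{3m}-\frac{47a^3}{20m^2}\Big)\le Ka^2+2mC(\lambda).\tag{5}$$
The first step uses $r_x^{-2}+r_y^{-2}\ge2m^{-2}$. The second uses $\max_{v\ge0}(b_1v^2-b_2v^3)=4b_1^3/(27b_2^2)$, with $b_1=\frac{10}3(1-\frac{9\lambda}{20})$ and $b_2=\frac{47}{20}$.

We apply Lemma 8 with $w_x=4/r_x$ and $w_y=4/r_y$, taking $z$ to be the point of $[x,y]$ nearest the origin.

**Case 1: $V^2>r_x^2-r_y^2$.** Here $z$ is the foot of the altitude from the origin, and $\sigma=V$. Let $h=|z|$, and let $\phi_x,\phi_y\in[0,\pi/2)$ be the angles that $x$ and $y$ make with $z$. Put
$$S=\sin\frac{\phi_x+\phi_y}2,\qquad c=\cos\frac{\phi_x+\phi_y}2,\qquad e=\cos\frac{\phi_x-\phi_y}2.$$
We have $r_x=h/\cos\phi_x$, $r_y=h/\cos\phi_y$ and $hV=2Sc\,r_xr_y$. Also,
$$\cos\phi_x+\cos\phi_y=2ce,\qquad \sin\phi_x+\sin\phi_y=2Se,\qquad \cos\phi_x\cos\phi_y=e^2-S^2.$$
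Consequently $h=mce$ and $e\ge\max(c,S)$. In particular, $e+S\ge1$ and $1+e\ge3/2$. It follows that
$$\frac{r_x+r_y-V}{2m}=\frac{c^2e}{e+S}=1-S-\frac{(1-e^2)S(1-S)}{(e+S)(1+e)}\ge1-S-(1-e^2)\tfrac23S(1-S).\tag{6}$$

In Lemma 8, $\theta V=r_y\sin\phi_y$ and $(1-\theta)V=r_x\sin\phi_x$. With $k=Kh/3=\lambda ce$, the term subtracted in that lemma equals
$$\frac{K^2h^3}{4\pi}\left(\frac{\cos\phi_y}{2Sc+k\sin\phi_y}+\frac{\cos\phi_x}{2Sc+k\sin\phi_x}\right).\tag{7}$$
Combine the two fractions and discard the nonnegative term $k^2\sin\phi_x\sin\phi_y$ from the denominator. This bounds (7) by
$$\frac{K^2h^3}{4\pi}\cdot\frac{2ce+k}{2S(c+ke)}=2m\cdot\frac{9}{16\pi}\cdot\frac{c^3\lambda^2}{S}\cdot\frac{(2+\lambda)e^4}{1+\lambda e^2}\le2m\,e^2B(\lambda).$$
Together with (6), we obtain
$$W\ge Ka^2+2m\Big(1-S-(1-e^2)\tfrac23S(1-S)-e^2B(\lambda)\Big).$$
For the $\lambda$ of Claim 9(a), the bracket is at least $C(\lambda)$. Now (5) finishes this case.

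**Case 2: $V^2\le r_x^2-r_y^2$.** Here $z=y$. In Lemma 8, drop the terms containing $K$ from the denominators, and then optimize over $K$. This gives
$$W\ \ge\ J(V):=r_x+r_y-V+\frac{\pi a^4\,\sigma(V)}{r_y^3(r_x+r_y)},$$
which also holds trivially when $\sigma=0$. By Heron's formula,
$$\sigma(V)=\frac1{2r_y}\sqrt{V^2-(r_x-r_y)^2}\,\sqrt{(r_x+r_y)^2-V^2}.$$

Fix the numbers $r_x,r_y,a$, and view $J$ as a function on $\big[r_x-r_y,\sqrt{r_x^2-r_y^2}\big]$. The two square roots in $\sigma(V)$ are nonnegative and concave, one increasing and one decreasing. Their product is therefore concave, and so is $J$. It suffices to show $J\ge\Phi(r_x,a)+\Phi(r_y,a)$ at the two endpoints.

At $V=r_x-r_y$ we have $J=2r_y$. Since $\frac{10}3v-\frac{47}{20}v^2\le\frac65$ for all $v$, we have $\Phi(r_x,a)\le\frac65a$. By definition, $\Phi(r_y,a)\le2r_y-\frac65a$. This settles the first endpoint, which is the only one if $r_x=r_y$.

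The other endpoint corresponds to a triangle with a right angle at $y$. In the notation of Case 1, it has $\phi_y=0$, $e=c$ and $S<1/\sqrt2$, and (6) still holds. Here $\sigma(V)=V$, so for every $K\geq 0$,
$$J\ge r_x+r_y-V+Ka^2-\frac{K^2r_y^3(r_x+r_y)}{4\pi V}.$$
The last fraction is (7) with $k$ replaced by $0$. For $\lambda=5S/3$ and $K=3\lambda/m$, it equals $2m\cdot\frac{25}{8\pi}Sc^7\le2mSc^7$. By (6) and Claim 9(b),
$$J\ge Ka^2+2m\big(1-S-\tfrac23S^3(1-S)-Sc^7\big)\ge Ka^2+2mC(\lambda).$$
Again (5) finishes the proof. ∎

## Appendix A: Missing Analysis From Section 5

*Proof of Claim 9.* Let $Q(S)=\frac54-\frac{27}{16}S+\frac{27}{64}S^2$, so that $1-S-C(5S/3)=S\,Q(S)$.

**(a), for $S\le5/6$.** Take $\lambda=5S/3$. Since $\frac{25}{16\pi}<\frac12$ and $4c+3S\le5$,
$$B(\lambda)\le S\cdot\frac{(1-S^2)(5-3S)(6+5S)}{8(3+5S)}.$$
This is at most $S\,Q(S)$, because
$$8(3+5S)Q(S)-(1-S^2)(5-3S)(6+5S)=\frac S8\Big[(5-6S)(20S^2-15S+4)+S^2\Big]\ge0 .$$
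Also, $Q(S)-\frac23(1-S)$ is decreasing on $[0,1]$ and positive at $5/6$. So $\frac23S(1-S)\le S\,Q(S)$ as well.

**(a), for $S\ge5/6$.** Take $\lambda=20S^2/9\ge3/2$, so that $\frac{2+\lambda}{1+\lambda}\le\frac75$. Using $S^3c\le3\sqrt3/16$ and $c^2\le2(1-S)$,
$$B(\lambda)\le\frac{35}{9\pi}S^3c^3\le0.81(1-S),\qquad C(\lambda)=c^6\le2\Big(\frac{11}{36}\Big)^2(1-S)\le0.19(1-S).$$
The bound $\frac23S(1-S)\le0.81(1-S)$ is immediate.

**(b).** We must show that $\varphi(S)=Q(S)-c^7-\frac23S^2(1-S)$ is nonnegative on $[0,0.8]$. On this interval,
$$\varphi''=\tfrac{27}{32}+7c^5-35S^2c^3-\tfrac43+4S\le10.$$
So on any subinterval of length $0.1$, the function is at least its smaller endpoint value minus $10\cdot0.1^2/8=0.0125$. Its values at $0,0.1,\dots,0.8$ are at least
$$0.25,\ \ 0.11,\ \ 0.04,\ \ 0.02,\ \ 0.03,\ \ 0.06,\ \ 0.08,\ \ 0.08,\ \ 0.05 .$$
All of these exceed $0.0125$. ∎

## Appendix B: Missing Analysis From Section 4

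*Proof of Lemma 7.* If $p=0$, then $\beta=0$ and $N=r$, and the claim follows from $1-u\le f\le2$. Otherwise put
$$t=\sqrt p,\qquad \rho=r/t\ge1,\qquad \varepsilon=f-1,\qquad G=4r-3N-\frac{4\beta}r+\Phi(r,t).$$
We must prove
$$G-r\varepsilon+\frac\tau2\big(f^2-(1-u)^2\big)-2\tau t^2u(1-u)\ \ge\ 3\sqrt{1-t^2}+6t^2-3.\tag{8}$$

**Step 1: eliminating $\beta$.** Let $\Gamma$ be the piecewise linear function through the following nodes, continued with slope $1$ after the last.

| $\rho$ | 1 | 4/3 | 1.75 | 2.25 | 2.95 | 4.2 | 9.5 |
|---|---|---|---|---|---|---|---|
| $\Gamma(\rho)$ | 3.98 | 3.84 | 3.796 | 3.86 | 4.089 | 4.775 | 8.49 |

We show that $G\ge t\,\Gamma(\rho)$. Put $\kappa(\rho)=\frac{10}{3\rho}-\frac{47}{20\rho^2}$, which is at most $\frac65$. Then $\Phi(r,t)=t\min\{\kappa(\rho),2\rho-\frac65\}\ge0$.

*Range $1\le\rho\le4/3$.* Let $N_0=\sqrt{r^2-p}$. Since $N\le N_0\le3r/4$, we have $2\beta=N_0^2-N^2\le\frac32r(N_0-N)$. Hence $3N+4\beta/r\le3N_0$. Cauchy–Schwarz gives both $3N_0\le5r-4t$ and $3N_0\le6r-\sqrt{27}\,t$. Therefore
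$$G/t\ge\min\big\{4-\rho+\kappa(\rho),\ \sqrt{27}-\tfrac65\big\}.$$
The second expression exceeds $3.99$. The first is concave on this range, and exceeds $3.98$ at $\rho=1$ and $3.84$ at $\rho=4/3$.

*Range $4/3\le\rho\le9.5$.* Here $\Phi(r,t)=t\kappa(\rho)$. From $3N\le2N^2/r+9r/8$ we get
$$G/t\ge\frac78\rho+\frac{16}{3\rho}-\frac{47}{20\rho^2}.$$
The right side is convex for $\rho\ge4/3$, so it lies above its tangents. On each interval, the tangent listed below lies above $\Gamma$. Values are rounded down.

| Interval | Tangent at | Values of the tangent at the endpoints |
|---|---|---|
| $[4/3,\,1.75]$ | 1.5 | 3.8407, 3.7979 |
| $[1.75,\,2.25]$ | 2 | 3.7968, 3.8614 |
| $[2.25,\,2.95]$ | 2.5 | 3.8642, 4.0899 |
| $[2.95,\,4.2]$ | 3.5 | 4.0923, 4.7789 |
| $[4.2,\,9.5]$ | 5 | 4.7882, 8.4943 |

*Range $\rho\ge9.5$.* We have $N\le r-\beta/r$ and $\beta\le rt$. So $3N+4\beta/r\le3r+t$, and $G/t\ge\rho-1\ge\Gamma(\rho)$.

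**Step 2: reducing to two values of $t$.** Fix $\rho,f,u$. By Step 1, the left side of (8) is at least
$$L(t)=t\big(\Gamma(\rho)-\rho\varepsilon\big)+\frac\tau2\big(f^2-(1-u)^2\big)-2\tau t^2u(1-u).$$
This function is concave in $t$, and $L(0)\ge0$.

Let $b(t)$ be the right side of (8). The inequality $\sqrt q\le\frac\gamma2+\frac q{2\gamma}$, with $\gamma=1,\frac25,\frac27$, gives
$$b(t)\le4.5t^2,\qquad b(t)\le1.35+2.25t^2,\qquad b(t)\le\tfrac{75}{28}+\tfrac34t^2 .$$
The first bound on $[0,\frac34]$ and the second on $[\frac34,\frac{15}{16}]$ show that $b(t)\le3.55t$ on $[0,\frac{15}{16}]$. On $[\frac{15}{16},1]$ we use the third bound, which is convex. By concavity of $L$, it now suffices to prove
$$L(15/16)\ge3.338\qquad\text{and}\qquad L(1)\ge3.43.\tag{9}$$

**Step 3: reducing to the seven nodes.** Let $t\in\{15/16,1\}$ and $D=2t^2-1$. Then $L(t)\ge t\,\Gamma(\rho)-H_t(\rho)$, where
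$$H_t(\rho)=\sup_{|\varepsilon|\le u\le1}\Big[\varepsilon(t\rho-\tau)-\frac\tau2\varepsilon^2+\tau Du-\tau\big(D+\tfrac12\big)u^2\Big]$$
and $\tau$ depends on $u$ as in the statement.

The function $H_t$ is a supremum of affine functions of $\rho$ with slope at most $t$. So $t\Gamma-H_t$ is concave between consecutive nodes and nondecreasing after the last. It is enough to check the nodes.

Put $\zeta=|t\rho-\tau|$. At the first six nodes we use the following bounds.

- For $\tau=5/3$, maximize the concave quadratic subject only to $|\varepsilon|\le u$. If $\zeta\le\frac{\tau D}{2D+1}$, the unconstrained maximizer is feasible, and the value is $\frac{\zeta^2}{2\tau}+\frac{\tau D^2}{4D+2}$. Otherwise the maximum has $|\varepsilon|=u$, and the value is $\frac{(\zeta+\tau D)^2}{4\tau(1+D)}$.
- For $\tau=9/4$, the terms in $u$ decrease on $[2/3,1]$. So the value is at most $\frac29\zeta^2-(1-t^2)$. At each of these six nodes, this is smaller than the bound for $\tau=5/3$.

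At $\rho=9.5$, for either value of $\tau$, the best choice is $\varepsilon=u$. The resulting expression $u(\zeta+\tau D)-\tau(1+D)u^2$ increases on $[0,1]$. We evaluate it at $u=2/3$ for $\tau=5/3$, and at $u=1$ for $\tau=9/4$. The latter value, $t\rho-9/2$, is larger.

The table lists the results. Upper bounds on $H_t$ are rounded up, and the other entries are rounded down.

| $\rho$ | 1 | 4/3 | 1.75 | 2.25 | 2.95 | 4.2 | 9.5 |
|---|---|---|---|---|---|---|---|
| $\frac{15}{16}\Gamma-3.338$ | 0.393 | 0.262 | 0.220 | 0.280 | 0.495 | 1.138 | 4.621 |
| bound on $H_{15/16}$ | 0.339 | 0.243 | 0.191 | 0.250 | 0.477 | 1.066 | 4.407 |
| $\Gamma-3.43$ | 0.550 | 0.410 | 0.366 | 0.430 | 0.659 | 1.345 | 5.060 |
| bound on $H_1$ | 0.409 | 0.312 | 0.280 | 0.380 | 0.653 | 1.323 | 5.000 |

Each bound on $H_t$ is smaller than the entry above it. This proves (9), and hence the lemma. ∎
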